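\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting zeros with the hyperbolic secant]{Counting Zeros of the Riemann Zeta Function with the Hyperbolic Secant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the number $N(T)$ of non-trivial zeros of the Riemann zeta function with ordinate in $(0,T]$ satisfies
\[
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)\right|\le 0.091\log T+8
\]
for $T\ge e$. This contains the bound $0.1038\log T+0.2573\log\log T+9.3675$ of Hasanalizade, Shen, and Wong. The proof rests on the explicit formula, Stirling's formula, and the inequality $\sin\phi\ge 2\phi/\pi$. It needs no estimate for $\zeta(s)$ in the critical strip and no machine computation. We also give a short proof of the general form of their theorem, in which bounds on the $\frac12$-line and the $1$-line are parameters.
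\end{abstract}

\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for the zeros of the Riemann zeta function $\zeta(s)$ with $0<\beta<1$, and let $N(T)$ count those with $0<\gamma\le T$, with multiplicity. This article concerns estimates of the form
\begin{equation}\label{history}
|N(T)-M(T)|\le C_1\log T+C_2\log\log T+C_3,\qquad M(T)=\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right),
\end{equation}
valid for $T\ge T_0$. They are the usual means of bounding sums over zeros in explicit prime number theory. Table \ref{table1} lists some of the known results.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $C_1$ & $C_2$ & $C_3$ & $T_0$\\ \hline
Von Mangoldt \cite{vM} (1905) & 0.4320 & 1.9167 & 13.0788 & 28.5580\\ \hline
Backlund \cite{Ba} (1918) & 0.1370 & 0.4430 & 5.2250 & 200\\ \hline
Rosser \cite{Ro} (1941) & 0.1370 & 0.4430 & 2.4630 & 2\\ \hline
Trudgian \cite{Tr} (2014) & 0.1120 & 0.2780 & 3.3850 & $e$\\ \hline
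Hasanalizade--Shen--Wong \cite{HSW} (2021) & 0.1038 & 0.2573 & 9.3675 & $e$\\ \hline
Bellotti--Wong \cite{BW1} (2024) & 0.10076 & 0.24460 & 8.08344 & $e$\\ \hline
Amberger \cite{Am} (2025) & 0.097 & 0 & 4.807 & 1\\ \hline
Bellotti--Wong \cite{BW2} (2026) & 0.0946 & 0 & 5.746 & 1\\ \hline
Corollary \ref{cor-N} & 0.091 & 0 & 8 & $e$\\ \hline
\end{tabular}
\medskip
\caption{Admissible constants in \eqref{history}}\label{table1}
\end{table}

Our aim is a simple proof of the results of \cite{HSW}. Put
\[
\theta(t)=\Im\log\Gamma\left(\frac14+\frac{it}{2}\right)-\frac t2\log\pi,\qquad
S(T)=N(T)-1-\frac{\theta(T)}{\pi}.
\]
When $T$ is not an ordinate, $\pi S(T)$ is the usual argument of $\zeta(\frac12+iT)$; see \cite[\S9.3]{Ti}.

\begin{theorem}\label{thm-main}
Let $\frac12<a\le1$, and set
\[
B(a)=\frac2\pi\left(\frac{2a}{2a-1}+\log\frac{2a+1}{2a-1}\right)-\frac{a}{2\pi}\log 2\pi .
\]
For every $T\ge e$,
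\begin{equation}\label{main-S}
|S(T)|\le\frac{a}{2\pi}\log T+B(a)+\frac{3a^2}{T}
\end{equation}
and
\begin{equation}\label{main-N}
\left|N(T)-M(T)-\frac78\right|\le|S(T)|+\frac1{6T}.
\end{equation}
\end{theorem}

The choice $a=\frac47$ lowers all three constants in the main estimate of \cite{HSW}.

\begin{corollary}\label{cor-N}
If $T\ge e$, then $|N(T)-M(T)|\le 0.091\log T+8$.
\end{corollary}

Letting $a$ decrease to $\frac12$ shows that every $C_1>\frac1{4\pi}=0.0795\ldots$ is admissible, with a larger $C_3$. We have not optimised $B(a)$, and the bounds of \cite{Am,BW2} are smaller than Corollary \ref{cor-N} at moderate heights. Other choices of $a$ give the remaining numerical bounds of \cite{HSW}, namely its Corollary 1.4 and every row of its Table 2.

\begin{corollary}\label{cor-S}
If $T\ge e$, then
\[
|S(T)|\le\min\{0.091\log T+7.1,\ \ 0.1094\log T+0.204\log\log T+3.03\}.
\]
If $T\ge e^{21}$, then also $|S(T)|\le 0.1115\log T+3.17$.
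\end{corollary}

In \cite{HSW} the numerical bounds are deduced from a general theorem whose input is a pair of estimates for $\zeta(s)$. We do not need that theorem, but it too has a short proof.

\begin{theorem}\label{thm-general}
Let $-\frac12<c-r<1-c<-\eta<0$. Suppose that $c_1,k_1>0$, $c_2,k_2,k_3\ge0$, and $t_0,t_1\ge e$ satisfy
\[
|\zeta(1+it)|\le c_1(\log t)^{c_2}\quad(t\ge t_0),\qquad
|\zeta(\tfrac12+it)|\le k_1t^{k_2}(\log t)^{k_3}\quad(t\ge t_1).
\]
Then for every $T\ge e$,
\[
|S(T)|\le D_1\log T+D_2\log\log T+D_3+\frac QT,
\]
where $D_1,D_2,D_3$ are given by \eqref{def-D} and $Q\ge0$ is effectively computable from the parameters.
\end{theorem}

Here $D_1$ and $D_2$ are the constants $C_1$ and $C_2$ of \cite[Theorems 1.1 and 1.3]{HSW}, and $D_3$ is smaller than the constant $C_3'$ there. The term $Q/T$ takes the place of a term which in \cite{HSW} also involves unspecified computable constants. Section \ref{compare} gives the exact comparison.

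The proof in \cite{HSW} combines Jensen's formula and Backlund's trick with bounds for $\zeta(s)$ in six ranges, explicit exponential sum estimates, numerical integration, and Platt's computation of the zeros up to height $3\cdot10^{10}$. The simplest earlier proof of the main estimate that we know is Amberger's \cite{Am}, refined in \cite{BW2}. He bounds the contribution of each zero separately, so that $\zeta(s)$ is needed only for $\Re s>1$, and we follow him in this. His majorant has four parameters found by trial, and the inequality it must satisfy is certified by interval arithmetic. The corresponding step here is Lemma \ref{key}, which holds for every $a$ and is proved in a few lines.

Our other ingredients have the following sources. Goldston and Gonek \cite{GG} bounded $S(T)$ on the Riemann hypothesis by putting majorants and minorants of an interval into the explicit formula; see also \cite{CCM}. Dividing by a hyperbolic cosine to obtain positivity across the critical strip is a device from the theory of discriminant bounds (see \cite{Od}). B\"uthe \cite{Bu} used an interval smoothed by the hyperbolic secant in the explicit formula to verify that lists of zeros are complete. What we add is that a multiple of the same kernel, placed at each endpoint, turns the smoothed interval into a majorant or a minorant \emph{throughout the strip}. On the real line, the Fej\'er kernel plays this role in the construction of Beurling and Selberg (see \cite{Va}).

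Theorem \ref{thm-main} and both corollaries are proved in Sections \ref{sec-gamma}--\ref{sec-final}. Section \ref{sec-general} is needed only for Theorem \ref{thm-general}.

\section{The main term and the gamma factor}\label{sec-gamma}

Write $\widehat h(x)=\int_\R h(u)e^{-iux}\,du$ and $z_\rho=(\rho-\frac12)/i$, so that $\Re z_\rho=\gamma$ and $|\Im z_\rho|<\frac12$. We use the Guinand--Weil explicit formula in its unconditional form; see \cite[Theorem 5.12]{IK}, or \cite[Lemma 5]{CCM} and its proof.

\begin{proposition}[Explicit formula]\label{EF}
Let $h$ be even and real on $\R$. Suppose that $h$ is holomorphic and $O((1+|z|)^{-2})$ in a strip $|\Im z|\le\frac12+\varepsilon$ with $\varepsilon>0$. Then
\[
\sum_\rho h(z_\rho)=2h\left(\frac i2\right)+\frac1\pi\int_\R h(u)\theta'(u)\,du-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\widehat h(\log n).
\]
\end{proposition}

Fix $\frac12<a\le1$ and $T\ge e$. For $|\Im z|<a$, define
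\[
w(z)=\frac{1}{2a\cosh(\pi z/(2a))},\qquad W(z)=\int_0^z w(u)\,du .
\]
It is classical that $\widehat w(x)=1/\cosh ax=1-\frac12a^2x^2+\frac5{24}a^4x^4-\cdots$. Hence $w$ is an even probability density on $\R$, with second moment $a^2$ and fourth moment $5a^4$. By the Cauchy--Schwarz inequality, its first and third absolute moments are at most $a$ and $\sqrt5\,a^3$.

\begin{lemma}\label{gamma}
We have
\begin{equation}\label{stirling}
\left|\frac{\theta(T)}\pi-M(T)+\frac18\right|\le\frac1{6T},\qquad
\theta'(T)\le\frac12\log\frac T{2\pi}+\frac1{4T},
\end{equation}
and, with $\theta_\pm=\theta\pm a\theta'$,
\begin{equation}\label{smooth}
\left|\int_\R w(u)\theta_\pm(T+u)\,du-\theta_\pm(T)\right|\le\frac{7.4\,a^2}{T}.
\end{equation}
\end{lemma}

\begin{proof}
For $\Re z>0$, Stirling's formula \cite[\S5.11(ii)]{DLMF} gives
\[
\left|\log\Gamma(z)-\left(z-\frac12\right)\log z+z-\frac12\log2\pi\right|\le\frac1{6|z|},\qquad
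\left|\frac{\Gamma'}{\Gamma}(z)-\log z+\frac1{2z}\right|\le\frac1{4|z|^2}.
\]
Take $z=\frac14+\frac{iT}2$, for which $0\le\log|z|-\log\frac T2\le\frac1{8T^2}$ and $0\le\frac\pi2-\arg z\le\frac1{2T}$. We get
\[
\left|\theta(T)-\pi M(T)+\frac\pi8\right|\le\frac1{16T}+\frac1{8T}+\frac1{3T}<\frac{\pi}{6T},\qquad
\theta'(T)\le\frac12\log\frac T{2\pi}+\frac9{16T^2},
\]
which proves \eqref{stirling}.

For real $v$, the series for $(\Gamma'/\Gamma)'$ gives $\theta''(v)=-\Im\sum_{n\ge0}(2n+\frac12+iv)^{-2}$. Thus
\[
|\theta''(v)|\le\frac1{\frac14+v^2}+\frac12\int_{1/2}^\infty\frac{dx}{x^2+v^2}\le\min\left\{5,\frac2{|v|}\right\}.
\]
Since $T\le|T+u|+|u|$, it follows that $T|\theta''(T+u)|\le2+5|u|$ for all real $u$. Integrating,
\[
T|\theta'(T+u)-\theta'(T)|\le2|u|+\tfrac52u^2,\qquad
T|\theta(T+u)-\theta(T)-u\theta'(T)|\le u^2+\tfrac56|u|^3 .
\]
As $w$ has mean zero, $T$ times the left side of \eqref{smooth} is at most
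\[
a\left(2a+\tfrac52a^2\right)+a^2+\tfrac{5\sqrt5}6a^3<7.4\,a^2. \qedhere
\]
\end{proof}

\section{A majorant and a minorant}\label{sec-key}

Let $H(x)=\frac12$ for $x\ge0$ and $H(x)=-\frac12$ for $x<0$.

\begin{lemma}\label{key}
If $|\Im z|<a$, then $|H(\Re z)-\Re W(z)|\le a\Re w(z)$.
\end{lemma}

\begin{proof}
Write $\pi z/(2a)=x+iy$, so that $\cos y>0$. Since $W$ is odd and $w$ is even, we may assume $x\ge0$. Put
\[
R=|\cosh(x+iy)|=\sqrt{\sinh^2x+\cos^2y}\le\cosh x .
\]
Then $2a\Re w(z)=R^{-2}\cosh x\cos y$. On the imaginary axis $\Re W$ vanishes, and integrating horizontally from there gives
\[
\Re W(z)=\frac1\pi\arctan\frac{\sinh x}{\cos y}=\frac12-\frac\phi\pi,
\qquad\text{where } 0<\phi\le\frac\pi2,\quad \sin\phi=\frac{\cos y}R .
\]
Finally,
\[
\frac\phi\pi\le\frac{\sin\phi}2\le\frac{\cos y}{2R}\cdot\frac{\cosh x}R=a\Re w(z). \qedhere
\]
\end{proof}

Now define
\[
h_\pm(z)=\int_{-T}^Tw(z-t)\,dt\pm a\bigl(w(T-z)+w(T+z)\bigr).
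\]
The integral equals $W(T-z)+W(T+z)$, while $H(T-x)+H(T+x)$ is the indicator function of $[-T,T]$. Lemma \ref{key}, applied at $T-z$ and $T+z$, therefore gives
\begin{equation}\label{sandwich}
\Re h_-(z)\le\mathbf 1_{[-T,T]}(\Re z)\le\Re h_+(z)\qquad(|\Im z|<a).
\end{equation}
The functions $h_\pm$ are even, are real on $\R$, and decay exponentially in every narrower strip. Proposition \ref{EF} thus applies to them, with
\begin{equation}\label{transform}
\widehat h_\pm(x)=\frac2{\cosh ax}\left(\frac{\sin Tx}x\pm a\cos Tx\right).
\end{equation}

\section{Final formulae}\label{sec-final}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Inequality \eqref{main-N} follows at once from \eqref{stirling}. For \eqref{main-S}, sum \eqref{sandwich} over the points $z_\rho$. Exactly $2N(T)$ zeros have $|\gamma|\le T$, so $N_-\le N(T)\le N_+$, where $N_\pm=\frac12\sum_\rho h_\pm(z_\rho)$. Since $w$ is even and $\theta$ is odd, Proposition \ref{EF} reads
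\[
N_\pm=h_\pm\left(\frac i2\right)+\frac1\pi\int_\R w(u)\theta_\pm(T+u)\,du-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\widehat h_\pm(\log n).
\]

The numbers $h_\pm(i/2)$ are real, and by \eqref{sandwich} they lie on either side of $1$. Hence
\[
\left|h_\pm\left(\frac i2\right)-1\right|\le4a\left|w\left(T+\frac i2\right)\right|\le\frac2{\sinh(\pi T/(2a))}\le12\left(\frac{2a}{\pi T}\right)^3\le\frac{0.42\,a^2}T .
\]

Put $\sigma=a+\frac12>1$. By \eqref{transform}, the last term of $N_\pm$ has absolute value at most
\[
\frac2\pi\sum_{n\ge2}\frac{\Lambda(n)}{n^\sigma}\left(\frac1{\log n}+a\right)
=\frac2\pi\left(\log\zeta(\sigma)-a\frac{\zeta'}{\zeta}(\sigma)\right)
\le\frac2\pi\left(\log\frac\sigma{\sigma-1}+\frac a{\sigma-1}\right)=:P .
\]
Here we used the well-known inequalities $\zeta(\sigma)\le\sigma/(\sigma-1)$ and
\[
-\zeta'(\sigma)=\sum_{j\ge1}\log\left(1+\frac1j\right)\sum_{n>j}\frac1{n^{\sigma}}\le\sum_{j\ge1}\frac1j\cdot\frac{j^{1-\sigma}}{\sigma-1}=\frac{\zeta(\sigma)}{\sigma-1}.
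\]

Estimating the middle term of $N_\pm$ by \eqref{smooth}, we conclude that
\[
|S(T)|\le\frac a\pi\theta'(T)+P+\left(0.42+\frac{7.4}\pi\right)\frac{a^2}T .
\]
By \eqref{stirling} and $a>\frac12$, the first term is at most $\frac a{2\pi}\log\frac T{2\pi}+\frac{a^2}{2\pi T}$. Since $P-\frac a{2\pi}\log2\pi=B(a)$ and $0.42+7.9/\pi<3$, this proves \eqref{main-S}.
\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$a$ & $4/7$ & $2/3$ & $7/10$ & $1$\\ \hline
$a/(2\pi)$ & 0.09095 & 0.10611 & 0.11141 & 0.15916\\ \hline
$B(a)$ & 6.650 & 3.591 & 3.165 & 1.681\\ \hline
\end{tabular}
\medskip
\caption{The constants in Theorem \ref{thm-main}, rounded up}\label{table2}
\end{table}

\begin{proof}[Proof of Corollary \ref{cor-N}]
Take $a=\frac47$. Then $\frac a{2\pi}<0.091$, $3a^2<1$, and
\[
B(a)=\frac2\pi(8+\log15)-\frac{2}{7\pi}\log2\pi<6.65 .
\]
It remains to note that $6.65+\frac78+\frac1e+\frac1{6e}<8$.
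\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-S}]
By Table \ref{table2}, the first and last bounds are the cases $a=\frac47$ and $a=\frac7{10}$ of \eqref{main-S}. For the remaining bound, put $x=\log T$. If $x\ge21$, then $0.204\log x+3.03>3.64$, and $a=\frac23$ suffices. If $1\le x\le21$, take $a=1$ and use
\[
0.15916\,x+1.681+3e^{-x}\le0.1094\,x+3.03 .
\]
This holds at $x=1$ and at $x=21$, and hence between them by convexity.
\end{proof}

Table 2 of \cite{HSW} concerns $T\ge30\,610\,046\,000>e^{21}$. Its three triples $(C_1,C_2,C_3')$ for $|S(T)|$, rounded down, are
\[
(0.1037,\,0.2572,\,8.3674),\qquad(0.1094,\,0.2041,\,3.0304),\qquad(0.1119,\,0.1897,\,2.7467).
\]
As $\log\log T>3$, the three bounds of Corollary \ref{cor-S} imply these in turn, with more than $\frac1{6T}$ to spare. The companion bounds for $|N(T)-M(T)+\frac18|$, with $C_3=C_3'+1$, then follow from \eqref{main-N}.

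\section{Dependence on convexity and subconvexity bounds}\label{sec-general}

Assume the hypotheses of Theorem \ref{thm-general}. They imply $1+\eta<c<\frac32$ and $2c-1<r<2$. In this section, implied constants depend effectively on the parameters of that theorem. Put
\[
\lambda=\log\frac r{c-1/2},\qquad\sigma_1=c+\frac{(c-1/2)^2}r,\qquad t_*=\max\{t_0,t_1\}.
\]
For $t\ge e$, define
\[
m(\tfrac12,t)=\log\bigl(k_1t^{k_2}(\log t)^{k_3}\bigr),\qquad
m(1,t)=\log\bigl(c_1(\log t)^{c_2}\bigr),
\]
and $m(\sigma,t)=\log\zeta(\sigma)$ for $\sigma\ge1+\eta$. Interpolate linearly in $\sigma$ on $[\frac12,1]$ and on $[1,1+\eta]$, and for $\sigma<\frac12$ set
\[
m(\sigma,t)=m(1-\sigma,t)+\left(\frac12-\sigma\right)\log\frac t{2\pi}.
\]
The constants $D_j$ are defined by comparing coefficients in
\begin{equation}\label{def-D}
\begin{split}
&D_1\log T+D_2\log\log T+D_3\\
&\qquad=\frac{\log\zeta(\sigma_1)}\pi+\frac1{2\lambda}\log\frac{\zeta(c)}{\zeta(2c)}+\frac1{2\pi\lambda}\int_0^\pi m(c+r\cos\varphi,T)\,d\varphi .
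\end{split}
\end{equation}

\subsection{Two lemmas}
We keep the disc and Backlund's use of the functional equation from \cite{Ba,Tr,BMOR,HSW}, and shorten the two technical steps. The first lemma avoids the Phragm\'en--Lindel\"of principle with logarithmic factors, whose difficulties are discussed in \cite{Fi}.

\begin{lemma}\label{convex}
For $\sigma\ge-\frac12$ and $\tau\ge t_*$, we have $\log|\zeta(\sigma+i\tau)|\le m(\sigma,\tau)+O(1/\tau)$.
\end{lemma}

\begin{proof}
This is trivial for $\sigma\ge1+\eta$. Let $\sigma$ range over $I=[\frac12,1]$ or $I=[1,1+\eta]$. There $m$ is affine in $\sigma$ and concave in $t$. So
\[
\ell(\sigma,t)=m(\sigma,\tau)+(t-\tau)\,\partial_tm(\sigma,\tau)
\]
is at least $m(\sigma,t)$, and it is harmonic, being a linear combination of $1,\sigma,t,\sigma t$. Let $A\ge0$ be an upper bound for $\log|\zeta|-m$ on $I+it_*$. The subharmonic function
\[
\log|\zeta(\sigma+it)|-\ell(\sigma,t)-2Ae^{t_*-t}\cos(\sigma-1)
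\]
is non-positive on the boundary of the half-strip $\sigma\in I$, $t\ge t_*$, and is bounded above by $O(t)$ inside. By the classical Phragm\'en--Lindel\"of principle it is non-positive inside, and we put $t=\tau$. The range $-\frac12\le\sigma<\frac12$ follows from the functional equation and Stirling's formula, which give $|\zeta(\sigma+i\tau)|=(\tau/2\pi)^{1/2-\sigma}|\zeta(1-\sigma+i\tau)|(1+O(1/\tau))$.
\end{proof}

The second lemma replaces the auxiliary functions $f(z)^n+\overline{f(\bar z)}{}^{\,n}$, the counting and pairing of their real zeros, and the passage to a subsequence of exponents $n$.

\begin{lemma}\label{jensen}
Let $f$ be holomorphic near the disc $|z-c|\le r$, with no zero on its real diameter, and let $U(z)=\max\{\log|f(z)|,\log|f(\bar z)|\}$. Then
\[
\int_{c-r}^{c+r}\left|\Im\frac{f'}f(\sigma)\right|\log\frac r{|\sigma-c|}\,d\sigma\le\int_0^\pi U(c+re^{i\varphi})\,d\varphi-\pi\log|f(c)| .
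\]
\end{lemma}

\begin{proof}
The function $U$ is subharmonic, so $\mu=\frac1{2\pi}\Delta U$ is a positive measure. Jensen's formula for subharmonic functions \cite[\S4.5]{Ra} states that
\[
\int_{|z-c|<r}\log\frac r{|z-c|}\,d\mu(z)=\frac1{2\pi}\int_{-\pi}^{\pi}U(c+re^{i\varphi})\,d\varphi-U(c).
\]
Near the diameter, $U$ is a harmonic function plus $|v|$, where $v(z)=\frac12\log|f(z)/f(\bar z)|$. The function $v$ is harmonic, vanishes on the real axis, and has normal derivative $-\Im(f'/f)$ there. Wherever this is non-zero, the normal derivative of $|v|$ jumps by $2|\Im(f'/f)|$ across the axis. Thus $\mu\ge\frac1\pi|\Im(f'/f)(\sigma)|\,d\sigma$ on the diameter. As $U(\bar z)=U(z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
By Theorem \ref{thm-main}, enlarging $Q$ disposes of $T\le t_*+2$. Let $T>t_*+2$. By right continuity we may assume that $T$ is not an ordinate. Put
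\[
V(\sigma)=\left|\Im\frac{\zeta'}\zeta(\sigma+iT)\right|,\qquad g(\sigma)=\log\frac r{|\sigma-c|}.
\]
The Euler product gives $\pi|S(T)|\le\log\zeta(\sigma_1)+\int_{1/2}^{\sigma_1}V(\sigma)\,d\sigma$.

For $\frac12\le\sigma<c$, the functional equation and Stirling's formula give $V(1-\sigma)=V(\sigma)+O(1/T)$. In the same range $g(\sigma)+g(1-\sigma)\ge2\lambda$, because $(c-\sigma)(c-1+\sigma)\le(c-\frac12)^2$. For $c<\sigma\le\sigma_1$ we have $g(\sigma)\ge2\lambda$. Hence
\[
2\lambda\int_{1/2}^{\sigma_1}V(\sigma)\,d\sigma\le\int_{c-r}^{c+r}V(\sigma)g(\sigma)\,d\sigma+O(1/T).
\]
Apply Lemma \ref{jensen} to $f(z)=\zeta(z+iT)$. Here $|f(c)|\ge\zeta(2c)/\zeta(c)$ by the Euler product. Also $U(c+re^{i\varphi})\le m(c+r\cos\varphi,T)+O(1/T)$ by Lemma \ref{convex}, since $\partial_tm=O(1/t)$. So $|S(T)|$ is at most the quantity \eqref{def-D} plus $O(1/T)$.
\end{proof}

\subsection{Comparison of constants}\label{compare}
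We finally check that Theorem \ref{thm-general} and \eqref{main-N} give \cite[Theorems 1.1 and 1.3]{HSW}. Under hypotheses that include ours, these bound $|N(T)-M(T)+\frac18|$ for $T\ge T_0\ge e$ by $C_1\log T+C_2\log\log T+C_3$, and $|S(T)|$ by the same expression with a constant $C_3'\ge C_3-1$ in place of $C_3$.

Split the integral in \eqref{def-D} where $\sigma=c+r\cos\varphi$ equals $1+\eta$, $1$, $\frac12$, $0$, and $-\eta$. Comparison with the definitions \cite[(5.1)--(5.4)]{HSW} shows that $C_1=D_1$ and $C_2=D_2$, and that $C_3$ arises from $D_3$ by three changes.
\begin{enumerate}
\item The two integrals of $\log\zeta$ are replaced by the trapezoidal upper bounds of \cite[Lemmas 5.14 and 5.15]{BMOR}.
\item The quantity $\frac54+\kappa_3(T_0)/(2\pi\lambda)$ and some further positive terms are added, where $\kappa_3(T_0)\ge0$ is the remainder term of \cite{HSW}.
\item On $-\eta\le\sigma\le0$, the number $\log\zeta(1+\eta)$ is replaced by $\log(1+\eta)$, apparently by a misprint.
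\end{enumerate}
Only (3) lowers the constant. Since $\zeta(1+\eta)\le(1+\eta)/\eta$, $\lambda>\log2$, and $r^2-(c+v)^2\ge2(\eta-v)$ for $0\le v\le\eta$, it does so by at most
\[
\frac{\log(1/\eta)}{2\pi\log2}\int_0^\eta\frac{v\,dv}{\eta\sqrt{2(\eta-v)}}\le\frac{\sqrt\eta\,\log(1/\eta)}{2\pi\log2}\le\frac1{\pi e\log2}<0.17 .
\]
Therefore $C_3-1\ge D_3+0.08+\kappa_3(T_0)/(2\pi\lambda)$, and both theorems follow once
\begin{equation}\label{last}
\frac{Q+1}T\le0.08+\frac{\kappa_3(T_0)}{2\pi\lambda}.
\end{equation}
The definition of $\kappa_3$ involves an auxiliary constant $Q_0$, which \cite[(4.4)]{HSW} only requires to be large enough, and it gives $\kappa_3(T_0)\gg Q_0^2/T_0^2$. Since $x\le0.08+4x^2$ for all real $x$, an effectively computable choice of $Q_0$ makes \eqref{last} true for all $T\ge T_0$. If a smaller $Q_0$ is prescribed, this argument covers $T\ge13(Q+1)$. The cases for which \cite{HSW} does prescribe $Q_0$ and records the constants are those of its Table 2, and these were proved on their whole range in Section \ref{sec-final}.

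\end{document}
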